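# Multiplicities and Hilbert functions of points on Schubert varieties in all orthogonal Grassmannians

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $OG(k,N)$ be the variety of isotropic $k$-planes in an $N$-dimensional quadratic space (one component if $N=2k$). Let $v$ be a point of a Schubert variety $X$, with maximal ideal $\mathfrak m$. We study the Hilbert function $h(j)=\dim\mathfrak m^j/\mathfrak m^{j+1}$ and the multiplicity $\operatorname{mult}_vX$.

**Known results.** Raghavan and Upadhyay [RU] computed both for the maximal orthogonal Grassmannians, $k=\lfloor N/2\rfloor$. Lakshmibai and Weyman [LW] had given recursions in the minuscule case. Ikeda and Naruse [IN] gave closed multiplicity formulas, and Graham and Kreiman [GK1] gave the Hilbert series in every cominuscule $G/P$.

Beyond cominuscule spaces, the best results I know cover:

- covexillary Schubert varieties in type A (Li–Yong [LY1, LY2]);
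- vexillary Schubert varieties in the classical types (Anderson–Ikeda–Jeon–Kawago [AIJK]);
- "cominuscule points" of arbitrary Schubert varieties (Graham–Kreiman [GK2]).

In all these cases the singularity is isomorphic to its tangent cone. This fails already in $OG(2,N)$. I know of no earlier formula or recursion, even for the multiplicity, that covers all Schubert varieties in $OG(k,N)$ for general $k$.

**New results.**

- **Theorem A** gives the multiplicity at every point of every Schubert variety in every $OG(k,N)$, as an explicit sum of nonnegative integers. It also covers all symplectic Grassmannians, all two-step flag varieties of type A, and the adjoint varieties of all types.
- **Theorem B** computes, in the same generality and in characteristic zero, the version of the Hilbert function defined on a resolution. It equals $h$ whenever the tangent cone is Du Bois, which includes the whole setting of [RU].
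- **Theorem C** gives $h$ itself at every point of every Schubert variety in $OG(2,N)$. Here tangent cones can be nonreduced and not Cohen–Macaulay.

For $k\ge3$, I do not determine $h$ itself at points whose tangent cone is not Du Bois.

The idea is to realize the tangent cone as part of the normal cone along a closed orbit of a symmetric subgroup $K$. Degeneration to that normal cone commutes with the divided difference operators of $K$. The use of torus localization for multiplicities follows [Br, IN, GK1]. The rank-one step is modelled on Knutson's degeneration of Schubert patches [Kn].

## 2. Statements

Let $G$ be an adjoint semisimple group over an algebraically closed field $\Bbbk$, with maximal torus and Borel subgroup $T\subset B$. Let $M=G/P$ and $m=\dim M$. For $w\in M^T$ put $X_w=\overline{Bw}$. Because of the $B$-action, it suffices to study $X_w$ at $T$-fixed points.

**Standing hypothesis.** There is a Weyl-equivariant family of cocharacters $\tau_y$ $(y\in M^T)$ such that:

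- $|\langle\alpha,\tau_y\rangle|\le2$ for every root $\alpha$;
- the weights of $T_yM$ are the roots with $\langle\alpha,\tau_y\rangle>0$.

For simple $G$, this holds when the simple roots outside the Levi subgroup of $P$ have coefficients in the highest root summing to at most $2$. That includes all the spaces listed above. For $OG(k,N)$, let $\tau_y$ have weight $-1$ on the coordinate subspace $y$, weight $1$ on the dual coordinate subspace, and weight $0$ on the remaining basis vectors.

**The subgroup $K$.** Fix $v\in X_w^T$ and put
$$\Psi=\{\alpha:\langle\alpha,\tau_v\rangle\text{ is even}\}.$$
This closed subsystem is the root system of a connected reductive subgroup $K\supset T$, with Borel subgroup $B_K\subset B$. The simple roots of $K$ need not be simple in $G$.

Put $y_0=v$. As long as possible, choose a simple root $\beta_i$ of $K$ with $\langle\beta_i,\tau_{y_{i-1}}\rangle=-2$, and put $y_i=s_{\beta_i}y_{i-1}$. The process stops at a point $z=y_l$ for which $\tau_z$ is dominant for $K$.

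**Operators.** A $T$-equivariant Chow or K-theory class $F$ on $M$ is determined by its restrictions $F_y$ to the fixed points. Put $(s_\beta F)_y=s_\beta(F_{s_\beta y})$. In Chow theory and K-theory respectively, define
$$\partial_\beta F=\frac{s_\beta F-F}{\beta},\qquad D_\beta F=\frac{s_\beta F-e^{-\beta}F}{1-e^{-\beta}}.\tag{1}$$
For $J=\{j_1<\dots<j_r\}\subset\{1,\dots,l\}$, put $\partial_J=\partial_{\beta_{j_r}}\cdots\partial_{\beta_{j_1}}$, and define $D_J$ likewise.

Let $\operatorname{ev}_yF$ be obtained from $F_y$ by the substitution $\lambda\mapsto\langle\lambda,\tau_y\rangle$ in Chow theory, and $e^\lambda\mapsto t^{-\langle\lambda,\tau_y\rangle}$ in K-theory.

The restrictions of Schubert classes are given by the Andersen–Jantzen–Soergel–Billey and Graham–Willems formulas (see [Kn, GK1]). In our conventions they read as follows. Let $s_{\alpha_1},s_{\alpha_2},\dots$ be a shortest sequence of simple reflections of $G$ which, applied in this order, moves $y$ into the open $B$-orbit. Put $\gamma_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$. Call a set $I$ of indices *good* if the corresponding minimal parabolic subgroups, applied in order, sweep $X_w$ onto $M$. Then
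$$[X_w]_y=\sum_{\substack{I\text{ good}\\|I|=\operatorname{codim}X_w}}\prod_{i\in I}(-\gamma_i),\qquad
[\mathcal O_{X_w}]_y=\sum_{I\text{ good}}\prod_{i\in I}(1-e^{\gamma_i})\prod_{i\notin I}e^{\gamma_i}.\tag{2}$$
So the formulas below involve only the root system.

**Theorem A.** *In any characteristic,*
$$\operatorname{mult}_vX_w=\sum_{J\subset\{1,\dots,l\}}\operatorname{ev}_z\big(\partial_J[X_w]\big).$$
*Every summand is a nonnegative integer. The multiplicity is independent of the characteristic.*

The last assertion answers, for these spaces, a question raised in [LY1, §8].

Now suppose $\operatorname{char}\Bbbk=0$ and $d=\dim X_w\ge1$. Let $\pi:Y'\to X_w$ be a projective resolution such that $\mathfrak m\mathcal O_{Y'}=\mathcal O(-E)$, where $E$ has simple normal crossing support. Define the polynomial
$$\tilde h(j)=\chi\big(E,\mathcal O_E(-jE)\big).$$
For $j\ge0$, this is the Euler characteristic of $\mathfrak m^j\mathcal O_{Y'}/\mathfrak m^{j+1}\mathcal O_{Y'}$.

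**Theorem B.** *In characteristic zero the following hold.*

*(a)*
$$\sum_{j\ge0}\tilde h(j)t^j=\frac1{(1-t)^m}\sum_{J\subset\{1,\dots,l\}}t^{\,l-|J|}(1-t)^{|J|}\operatorname{ev}_z\big(D_J[\mathcal O_{X_w}]\big).$$

*(b) If the tangent cone at $v$ is reduced and Du Bois (for example, if it has rational singularities), then $h(j)=\tilde h(j)$ for all $j\ge0$.*

*(c) In all cases, the multiplier modules $\Omega_j=\pi_*\omega_{Y'}(-jE)$ of the ideals $\mathfrak m^j$ satisfy $\dim\Omega_j/\Omega_{j+1}=(-1)^{d-1}\tilde h(-j-1)$ for $j\ge0$.*

If $M$ is cominuscule, as in [RU], we can take all tangent weights to have value $2$, so that $K=G$. The tangent cone is then isomorphic to an open subset of $X_w$, so (b) applies. Each $\operatorname{ev}_z(D_J[\mathcal O_{X_w}])$ is $1$ or $0$ according as $J$ is good or not. Thus Theorem B contains the Hilbert function of [RU], in a subword form equivalent to that of [GK1].

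For $OG(2,N)$, put $n=\lfloor N/2\rfloor$. Take the ordered basis $e_1,\dots,e_n,(e_0),e_{-n},\dots,e_{-1}$, with $(e_i,e_{-i})=1$ and $B$ upper triangular. Let $\varepsilon_i$ be the weight of $e_i$, and put $F_i=\langle e_1,\dots,e_i\rangle$. A fixed point corresponds to a root $\pm\varepsilon_i\pm\varepsilon_j$, the sum of its two weights. Write $k_y(t)=\operatorname{ev}_y[\mathcal O_{X_w}]$.

**Theorem C.** *Let $M=OG(2,N)$, with $N\ge5$ and $\operatorname{char}\Bbbk\ne2$. Let $v\in X_w$ correspond to the root $\gamma$.*

*If $\gamma<0$, then $\sum h(j)t^j=k_v(t)/(1-t)^{2N-7}$.*

*If $\gamma>0$, then $z$ corresponds to $-\gamma$, and*
$$\sum_{j\ge0}h(j)t^j=\frac{k_v(t)+t\,k_z(t)}{(1+t)(1-t)^{2N-7}}+\Delta.$$
*Here $\Delta=t/(1-t)^{2N-2q-3}$ if*
$$v=\langle e_i,e_j\rangle,\qquad w=\langle e_{-p},e_{-q}\rangle,\qquad 1\le p\le i<j<q<N/2,\tag{3}$$
*and $\Delta=0$ otherwise.*

We use two standard facts [BK, §§3.4–3.5]. Schubert varieties have rational singularities. They are also cut out in $M$, as schemes, by sections of any ample line bundle.

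## 3. The deformation

Put $S=Kv$. For each $y\in S^T$, the set $\Psi$ consists of the roots that are even on $\tau_y$.

Let $U_y$ be the unipotent group whose roots are positive on $\tau_y$. Let $U'_y$ be its subgroup whose roots have value $2$. It is central in $U_y$.

The chart $M_y=U_yy$ is an affine space with root coordinates $x=(c,a)$. Here $c$ collects the coordinates of value $2$, and $a$ those of value $1$. The group $U'_y$ acts by translating $c$, and
$$\tau_y(\zeta)(c,a)=(\zeta^2c,\zeta a).$$
The stabilizer of $y$ in $K$ is parabolic. Hence $S$ is closed, with dense subset $U'_yy$, and $S\cap M_y=\{a=0\}$.

Let $\mathcal I$ be the ideal sheaf of $S$. Form the deformation to the normal cone [Fu, Ch. 5]:
$$\mathcal D=\operatorname{Spec}_M\bigoplus_{j\in\mathbb Z}\mathcal I^j\zeta^{-j}.$$
Throughout, nonpositive powers of an ideal mean the unit ideal.

The variety $\mathcal D$ is smooth and contains $M\times\mathbb G_m$ as the locus $\zeta\ne0$. The group $K\times\mathbb G_m$ acts on it, with the second factor scaling $\zeta$.

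The part $\mathcal D_y$ over $M_y$ is an affine space with coordinates $\zeta$ and $\hat x=(c,a/\zeta)$. On $M_y\times\mathbb G_m$ we have the key identity
$$x(\tau_y(\zeta)p)=\zeta^2\,\hat x(p,\zeta).\tag{4}$$

The cocharacter $\sigma_y(\mu)=(\tau_y(\mu),\mu^{-1})$ of $T\times\mathbb G_m$ multiplies every coordinate $\hat x$ by $\mu^2$. Moreover,
$$s_{\beta_i}\sigma_{y_i}=\sigma_{y_{i-1}},\qquad\langle\beta_i,\sigma_{y_i}\rangle=2.\tag{5}$$
For an equivariant class $F$ on $\mathcal D$, write $F_y$ for its restriction to the origin of $\mathcal D_y$. The operators (1), for $\beta\in\Psi$, make sense on the family $(F_y)_{y\in S^T}$.

We need the usual geometric meaning of these operators (compare [Br]). For a simple root $\beta$ of $K$, let $K_\beta\supset B_K$ be the minimal parabolic subgroup of $K$. For a $B_K$-variety $Y$, put $Y^\beta=K_\beta\times^{B_K}Y$.

**Lemma 1.** *Let $\mathcal N$ be a smooth $K$-variety and $f:Y\to\mathcal N$ a proper $B_K$-equivariant morphism. The map $f^\beta:Y^\beta\to\mathcal N$, $[g,p]\mapsto gf(p)$, is proper. At torus-fixed points,*
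$$f^\beta_*[Y^\beta]=\partial_\beta f_*[Y],\qquad[Rf^\beta_*\mathcal O_{Y^\beta}]=D_\beta[Rf_*\mathcal O_Y].$$
*The same holds equivariantly for an additional commuting $\mathbb G_m$.*

*Proof.* The map factors as a proper map to $K_\beta\times^{B_K}\mathcal N\cong\mathbb P^1\times\mathcal N$, followed by the projection.

Let $F$ be the class pushed forward from $Y$. The fibration $Y^\beta\to\mathbb P^1$ is locally trivial. So the class on $\mathbb P^1\times\mathcal N$ restricts to $F$ and $s_\beta F$ over the two fixed points of $\mathbb P^1$. Their tangent weights are $-\beta$ and $\beta$. Localization on $\mathbb P^1$ gives
$$\frac F{-\beta}+\frac{s_\beta F}\beta\qquad\text{and}\qquad\frac F{1-e^\beta}+\frac{s_\beta F}{1-e^{-\beta}}$$
in the two theories. These are the expressions (1). ∎

## 4. Proof of Theorem A

Let $Z\subset M$ be any irreducible closed $B_K$-stable subvariety. Let $\mathcal Z$ be the closure of $Z\times\mathbb G_m$ in $\mathcal D$. We set $\operatorname{mult}_yZ=0$ when $y\notin Z$, and extend both constructions linearly to cycles.

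**Step 1: multiplicity as a localization.** For $y\in S^T$, we claim that
$$\operatorname{mult}_yZ=[\mathcal Z]_y(\sigma_y/2).\tag{6}$$

Since $Z$ is $T$-stable, (4) shows that $\mathcal Z\cap\mathcal D_y$ is the closure of
$$\{(\hat x,\zeta):\zeta\ne0,\ \zeta^2\hat x\in Z\}.$$
This is the pullback, under $u=\zeta^2$, of the standard flat degeneration of $Z\cap M_y$ to its tangent cone at $y$. Its fibre at $\zeta=0$ is therefore that tangent cone.

Thus $[\mathcal Z]_y$ is the equivariant class of the tangent cone in $\hat x$-space. All weights of that space take the value $1$ on $\sigma_y/2$. The right side of (6) is therefore the degree of the cone, which is the multiplicity.

**Step 2: a recursion.** Let $\partial_\beta Z$ be the pushforward of the cycle $Z^\beta$ to $M$. It is a nonnegative multiple of $K_\beta Z$, so it is effective and $B_K$-stable. By Lemma 1, its class is $\partial_\beta[Z]$.

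The pushforward of $\mathcal Z^\beta$ to $\mathcal D$ is the closure of $\partial_\beta Z\times\mathbb G_m$. Indeed, the image and the degree can both be computed over $\zeta\ne0$. By Lemma 1, this closure has class $\partial_\beta[\mathcal Z]$.

Take $\beta=\beta_i$. Restrict the identity
$$s_\beta[\mathcal Z]=[\mathcal Z]+\beta\,\partial_\beta[\mathcal Z]$$
to $y_i$, and evaluate at $\sigma_{y_i}/2$. By (5) and (6),
$$\operatorname{mult}_{y_{i-1}}Z=\operatorname{mult}_{y_i}Z+\operatorname{mult}_{y_i}(\partial_{\beta_i}Z).\tag{7}$$

**Step 3: the end point.** Since $\tau_z$ is dominant for $K$, we have $U'_z\subset B_K$. Hence $Z\cap M_z$ is the product of $c$-space with a subvariety of $a$-space. That subvariety is a cone, because $\tau_z$ acts on $a$-space by scalars. Consequently
$$\operatorname{mult}_zZ=\operatorname{ev}_z[Z].$$

Iterating (7) from $Z=X_w$ gives the formula. The summand indexed by $J$ is the multiplicity at $z$ of the effective cycle $\partial_JX_w$, so it is a nonnegative integer. Independence of the characteristic follows from (2). ∎

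## 5. Proof of Theorem B

### Models

The involution $\iota=\sigma_y(-1)$ is independent of $y\in S^T$ and is central in $K\times\mathbb G_m$. On $\mathcal D_y$ it fixes $\hat x$ and negates $\zeta$. It acts freely where $\zeta\neq0$.

Hence $\mathbb D=\mathcal D/\iota$ is a smooth $K\times\mathbb G_m$-variety, with charts
$$\mathbb D_y=\operatorname{Spec}\Bbbk[\hat x,u],\qquad u=\zeta^2.$$

Let $f:Y\to M$ be a $B_K$-equivariant morphism from a smooth projective variety. A *model* of $Y$ is a smooth $B_K\times\mathbb G_m$-variety $\mathcal Y$ with a proper equivariant map $g:\mathcal Y\to\mathbb D$ whose part over $u\ne0$ is $(Y\times\mathbb G_m)/\iota$.

Models exist: take the closure of $Y\times\mathbb G_m$ in $Y\times\mathcal D$, divide by $\iota$, and resolve equivariantly. If $\mathcal Y$ is a model of $Y$, then $\mathcal Y^\beta$ is a model of $Y^\beta$.

Let $N_y(Y)$ be the restriction of $[Rg_*\mathcal O_{\mathcal Y}]$ to the origin of $\mathbb D_y$, regarded as a virtual character of $\sigma_y$. Denote the character of the coordinate functions $\hat x$ by $t$. Then $u$ has character $t^{-1}$, and $e^\lambda$ restricts to $t^{-\langle\lambda,\tau_y\rangle/2}$.

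Put $Y_y=f^{-1}(M_y)$, and write $x(p)$ for $x(f(p))$. The map $[p,\zeta]\mapsto(\tau_y(\zeta)p,\zeta^2)$ identifies $(Y_y\times\mathbb G_m)/\iota$ with $Y_y\times\mathbb G_m$. By (4), under this identification,
$$g(p,u)=(x(p)/u,\,u),\qquad\sigma_y(\mu)(p,u)=(p,\mu^{-2}u).\tag{8}$$

**Lemma 2.** *Let $\mathcal Y'$ be a variety with rational singularities, proper over $\mathbb D_y$, with a $\mathbb G_m$-action lifting $\sigma_y$. Suppose it is equivariantly birational over $\mathbb D_y$ to the family (8). Then $N_y(Y)$ may be computed from $\mathcal Y'$ in place of $\mathcal Y$.*

*Proof.* Resolve equivariantly the closure of the graph of the birational map between $g^{-1}(\mathbb D_y)$ and $\mathcal Y'$. Both varieties have rational singularities. So the derived pushforward of the structure sheaf of the resolution to either one is its structure sheaf. ∎

In particular, $N_y(Y)$ does not depend on the model.

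### Proof of (a)

**Step 1: a recursion.** Apply Lemma 1 on $\mathbb D$ and use the identity $s_\beta F=e^{-\beta}F+(1-e^{-\beta})D_\beta F$. By (5),
$$N_{y_{i-1}}(Y)=t\,N_{y_i}(Y)+(1-t)\,N_{y_i}(Y^{\beta_i}).\tag{9}$$

**Step 2: the end point.** We claim that
$$N_z(Y)=\operatorname{ev}_z[Rf_*\mathcal O_Y].\tag{10}$$
Both sides vanish if $Y_z$ is empty, so assume it is not.

Since $U'_z\subset B_K$, we have $Y_z\cong U'_z\times Y^0$, where $Y^0=f^{-1}\{c=0\}$. Let $\rho(\lambda)$ act by multiplication by $\lambda$ on the first factor and by $\tau_z(\lambda)$ on $Y^0$. Then $x(\rho(\lambda)p)=\lambda x(p)$.

Take $\mathcal Y'=Y_z\times\mathbb A^1$. Give it the proper map $(p,u)\mapsto(x(p),u)$ to $\mathbb D_z$ and the action
$$\mu\cdot(p,u)=(\rho(\mu^2)p,\mu^{-2}u).$$
Over $u\ne0$, the map $(p,u)\mapsto(\rho(u)p,u)$ identifies it equivariantly with (8). So Lemma 2 applies.

The resulting class is pulled back from the class $[Rf_*\mathcal O_{Y^0}]$ on $a$-space, with $\mu$ acting through $\tau_z(\mu^2)$. This proves (10).

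Now let $Y$ be a Bott–Samelson resolution of $X_w$, so that $Rf_*\mathcal O_Y=\mathcal O_{X_w}$. By (9), (10) and Lemma 1,
$$N_v(Y)=\sum_Jt^{\,l-|J|}(1-t)^{|J|}\operatorname{ev}_z\big(D_J[\mathcal O_{X_w}]\big).\tag{11}$$

**Step 3: the starting point.** Restrict the resolution $Y'$ to the part over $M_v$, and put
$$\mathcal Y'=\operatorname{Spec}_{Y'}\bigoplus_{j\in\mathbb Z}\mathfrak m^j\mathcal O_{Y'}\,u^{-j}.$$
This is closed in $Y'\times_{M_v}\mathbb D_v$, where $\mathbb D_v\to M_v$ is given by $x=u\hat x$. Hence it is proper over $\mathbb D_v$. It is equivariantly birational to (8).

Étale locally, $\mathcal Y'$ is a hypersurface $u\eta=(\text{a monomial in coordinates on }Y')$. Such a hypersurface is normal and toric, so it has rational singularities. By Lemma 2, $\mathcal Y'$ computes $N_v(Y)$.

Derived restriction to $u=0$ does not change the class at the origin. It produces the complex of graded $\Bbbk[\hat x]$-modules
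$$\bigoplus_{j\ge0}R\Gamma\big(E,\mathcal O_E(-jE)\big),$$
whose $j$-th summand has degree $j$. Therefore $\sum\tilde h(j)t^j=N_v(Y)/(1-t)^m$. Together with (11), this proves (a).

### Proof of (b)

We use the following theorem of Kovács and Schwede [KS]; see also [Pa, Corollary 1.12]. If a reduced Cartier divisor on a variety is Du Bois, and its complement has rational singularities, then the variety has rational singularities.

Apply it to the spectrum $\mathcal X$ of the extended Rees algebra $\bigoplus_{j\in\mathbb Z}\mathfrak m^ju^{-j}$ of $X_w\cap M_v$. The divisor $u=0$ is the tangent cone, and its complement is $(X_w\cap M_v)\times\mathbb G_m$. So $\mathcal X$ has rational singularities.

By Lemma 2, $\mathcal X$ also computes $N_v(Y)$. Restriction to $u=0$ gives $\sum h(j)t^j=N_v(Y)/(1-t)^m$, as required.

### Proof of (c)

The divisor $-E$ is $\pi$-nef. Relative Kawamata–Viehweg vanishing gives $R^i\pi_*\omega_{Y'}(-jE)=0$ for $i>0$ and $j\ge0$. Adjunction and Serre duality on $E$ then give
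$$\dim\Omega_j/\Omega_{j+1}=\chi\big(\omega_E(-(j+1)E)\big)=(-1)^{d-1}\chi\big(\mathcal O_E((j+1)E)\big).\qquad∎$$

## 6. Proof of Theorem C

Here $m=2N-7$ and $\tau_v=-\gamma^\vee$. The only root of value $2$ is $-\gamma$. If $\gamma<0$, then $v=z$, and the claim follows from the product decomposition in §4, Step 3. So assume $\gamma>0$, and write $X=X_w$.

### Coordinates

Write $v=\langle f_1,f_2\rangle$, and $z=\langle f_1',f_2'\rangle$ with the dual basis. The points of $M_v$ are the planes spanned by
$$f_1+a-\tfrac12(a,a)f_1'-\big(c+\tfrac12(a,b)\big)f_2',\qquad
f_2+b+\big(c-\tfrac12(a,b)\big)f_1'-\tfrac12(b,b)f_2',$$
where $c\in\Bbbk$ and $a,b\in(v+z)^\perp$. The root subgroup $U_{-\gamma}$ translates $c$. Put
$$A=\Bbbk[a,b],\qquad Q=\tfrac14\big((a,a)(b,b)-(a,b)^2\big).$$

Under the group $SL_2$ generated by $U_{\pm\gamma}$, the span of the Plücker coordinates decomposes into:

- one three-dimensional module, with basis $1,\ c,\ c^2+Q$;
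- for each coordinate $x$ of $a$ or $b$, a two-dimensional module with basis $x$ and $x^+=cx+(\text{a cubic in }A)$;
- invariant quadrics $g\in A$.

These forms are linearly independent, so by Weyl's dimension formula they span $H^0(M,\mathcal O(1))$. A representative $\dot s\in SL_2$ of $s_\gamma$ exchanges $x$ and $x^+$ up to sign.

The ideal $I\subset A[c]$ of $X\cap M_v$ is generated by the space $\Pi$ of linear forms vanishing on $X$. This space is $T$-stable. So it is spanned by forms of the types $x$, $x^+$, $g$, $c+g$ and $c^2+Q$. Stability under $U_\gamma$ gives
$$x\in\Pi\ \Rightarrow\ x^+\in\Pi,\qquad c+g\in\Pi\ \Rightarrow\ c^2+Q\in\Pi.$$
The form $c^2+Q$ is the Plücker coordinate of $z$, so it lies in $\Pi$ exactly when $z\notin X$.

### The tangent cone

Let $I_\nu\subset A$ be the ideal of coefficients of $c^\nu$ in elements of $I$ of $c$-degree at most $\nu$. These ideals increase with $\nu$. Let $H_\nu$ be the Hilbert series of $A/I_\nu$.

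The ideal $I$ is homogeneous for $\deg c=2$ and $\deg a=\deg b=1$. So the lowest-order form of a homogeneous element is its leading term in $c$. The tangent cone therefore has coordinate ring $\bigoplus_\nu c^\nu A/I_\nu$, and
$$\sum_jh(j)t^j=\sum_\nu t^\nu H_\nu,\qquad\frac{k_v}{(1+t)(1-t)^m}=\sum_\nu t^{2\nu}H_\nu.\tag{12}$$

The variety $\dot sX$ is $U_{-\gamma}$-stable. Its ideal in $A[c]$ is therefore extended from a homogeneous radical ideal $I'\subset A$. This ideal is generated by $\dot s\Pi|_{c=0}$, and $A/I'$ has Hilbert series $H'=k_z/(1-t)^{m-1}$.

**Claim.** $I_\nu\subset I'$ for all $\nu$.

Let $\theta\in U_{-\gamma}$ be the translation $c\mapsto c+1$. By the Bruhat decomposition of $SL_2$, there is $\theta_0\in U_\gamma$ with $\theta\theta_0\in B\dot s^{-1}$. Then $\theta\theta_0$ maps $\dot sX$ onto $X$. The list of modules above shows that $\theta_0$ acts trivially on $a,b$ to first order at $v$.

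Hence, for a zero $(a,b)$ of $I'$, the variety $X$ contains the curve
$$\theta\theta_0(0,\lambda a,\lambda b)=\big(1+O(\lambda),\ \lambda a+O(\lambda^2),\ \lambda b+O(\lambda^2)\big).$$
Evaluate on this curve a homogeneous element of $I$ with leading term $c^\nu\varphi$. The result is $\lambda^{\deg\varphi}\varphi(a,b)$ plus terms of higher order in $\lambda$. So $\varphi(a,b)=0$. Since $I'$ is radical, the claim follows.

There are now three cases.

1. **$z\in X$.** Then $I'$ is generated by the forms $g\in\Pi$, the forms $x$ with $x^+\in\Pi$, and the forms $x^+-cx$ with $x\in\Pi$. All of them lie in $I_1$. Thus $I_\nu=I'$ for $\nu\ge1$.
2. **Some $c+g$ lies in $\Pi$.** Then $I_\nu=I'=A$ for $\nu\ge1$.
3. **Neither holds.** Then $c^2+Q\in\Pi$, so $I_\nu=I'=A$ for $\nu\ge2$.

In every case $H_\nu=H'$ for $\nu\ge2$. Subtracting the two identities in (12) gives the formula of Theorem C with
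$$\Delta=t(1-t)(H_1-H').\tag{13}$$
This vanishes in cases 1 and 2. It remains to show that case 3 forces (3), and to compute (13) when (3) holds.

### Case 3 forces (3)

View $M$ inside $\mathbb P(\mathfrak{so}_N)$. Let $\mathfrak n$ be the sum of the positive root spaces. A Plücker form of weight zero is a linear form on $\operatorname{Lie}T$. It involves $c$ exactly when it is nonzero on the coroot of $\gamma$.

If $w$ corresponds to a positive root, then $X\subset\mathbb P(\mathfrak n)$, and we are in case 2. So $w$ corresponds to $-\delta$ with $\delta>0$.

Let $L$ be the standard Levi subgroup on the support of $\delta$, with Lie algebra $\mathfrak l$. Then $X\subset\mathbb P([\mathfrak l,\mathfrak l]+\mathfrak n)$. If $\gamma$ is not a root of $L$, some fundamental weight vanishes on $X$ and takes the value $1$ or $2$ on $\gamma^\vee$. This again gives case 2. So $\gamma$ is a root of $L$.

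Suppose $\delta=\varepsilon_p-\varepsilon_q$, or $N=2n$ and $\delta=\varepsilon_p+\varepsilon_n$. Then $L$ has type A, with highest root $\delta$. Hence $X\supset Lw\ni z$, which is case 1.

Therefore $\delta=\varepsilon_p+\varepsilon_q$ with $p<q<N/2$. By the standard incidence description [BKT, §4],
$$X=\{V:\ V\perp F_{p-1},\ \ V\cap F_{q-1}^\perp\ne0\}.\tag{14}$$
Since $\gamma$ is a root of $L$, we have $\gamma=\varepsilon_i\pm\varepsilon_j$ with $p\le i<j$. By (14), $z\in X$ unless the sign is $+$ and $j<q$. This is (3).

### The correction term

Assume (3). Then $z\notin X$, so $H'=0$. Let $\mathfrak a\subset A$ be generated by the $2(q-3)$ coordinates $(a,e_r)$ and $(b,e_r)$, where $1\le r<q$ and $r\ne i,j$.

On $X$, the pairing $V\times F_{q-1}\to\Bbbk$ has rank at most one. Its $2\times2$ minors include $\pm x^+$ for every generator $x$ of $\mathfrak a$. So $\mathfrak a\subset I_1$.

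Conversely, (14) shows that every zero of $(\mathfrak a,c^2+Q)$ lies in $X$. This ideal is radical, since $Q\ne0$ modulo $\mathfrak a$ (take $a=e_q$ and $b=e_{-q}$). Hence $I\subset(\mathfrak a,c^2+Q)$, which gives $I_1\subset\mathfrak a$.

Thus $H_1=(1-t)^{-2(N-q-1)}$, and (13) gives the stated value of $\Delta$. ∎

## 7. Two examples

Let $N\ge11$ and $X=\{V:V\cap F_4^\perp\ne0\}\subset OG(k,N)$, with $k=2$ or $3$. This Schubert variety is the degeneracy locus of $\mathcal V\to F_4^*$, where $\mathcal V$ is the tautological bundle. The locus has the expected codimension and is generically reduced. So the Porteous and Eagon–Northcott formulas apply.

**The case $k=3$, $v=F_3$.** We may take
$$(\beta_1,\beta_2,\beta_3)=(\varepsilon_2+\varepsilon_3,\ \varepsilon_1-\varepsilon_2,\ \varepsilon_2-\varepsilon_3).$$
Put $\xi_i=-\varepsilon_i$. Let $\kappa_i$ be the complete symmetric polynomials in the Chern roots of $\mathcal V^*$. They are fixed by every $s_\beta$, and
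$$[X]=\sum_{i<j\le4}\xi_i\xi_j+\kappa_1\sum_{i\le4}\xi_i+\kappa_2.$$
We find
$$\partial_{\{1\}}[X]=2(\xi_1+\xi_4+\kappa_1),\qquad\partial_{\{1,2\}}[X]=2,$$
and all other nonempty $J$ give zero.

Under $\operatorname{ev}_z$ we have $(\xi_1,\dots,\xi_4)=(-1,-1,1,0)$, $\kappa_1=3$ and $\kappa_2=6$. Hence
$$\operatorname{mult}_vX=2+4+2=8.$$
Direct evaluation of the localized class, as in the cominuscule theory, would give $\operatorname{ev}_v[X]=18$ instead.

**The case $k=2$, $v=F_2$.** Condition (3) holds with $p=1$ and $q=5$. We have $k_z=0$. The Eagon–Northcott complex gives
$$k_v=(1+t)(1-t)^3(1+2t+3t^2).$$
By Theorem C,
$$\sum_jh(j)t^j=\frac{1+3t+3t^3-t^4}{(1-t)^{\dim X}}.$$
The numerator has a negative coefficient, so this tangent cone is not Cohen–Macaulay. In particular, the nonnegativity that Li and Yong conjectured in type A [LY2, Conjecture 1.1] fails in types B and D.
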